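\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\renewcommand{\O}{\Omega}
\newcommand{\Od}{\O_\delta}
\newcommand{\Wd}{\omega_\delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\grad}{\ddot{\mathcal{G}}_\delta}
\newcommand{\diver}{\mathcal{D}_\delta}
\newcommand{\diverx}{\overline{\mathcal{D}}_\delta}
\newcommand{\Sd}{\mathcal{S}_\delta}
\newcommand{\Qd}{\mathbb{Q}_\delta}
\newcommand{\Qdx}{\overline{\mathbb{Q}}_\delta}
\newcommand{\Kloc}{\mathbb{K}_{\mathrm{loc}}}
\newcommand{\Kd}{\mathbb{K}_\delta}
\newcommand{\Ka}{\mathbb{K}_{\delta,a}}
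\newcommand{\Hd}{\mathbb{H}_\delta}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ploc}{p^*_{\mathrm{loc}}}
\newcommand{\qnl}{\ddot{q}}
\newcommand{\knl}{\ddot{\kappa}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}

\title{Nonlocal basis pursuit: Sharp localization rates\\ with and without flux anti-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the amount of conductive material in a nonlocal optimal design problem tends to zero, one obtains a basis pursuit problem for anti-symmetric two-point fluxes. Evgrafov and Bellido derived this problem and bounded it from below by its local counterpart in the limit of vanishing horizon \(\delta\). They obtained convergence, without a rate, only after removing the anti-symmetry.

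We prove convergence with the anti-symmetry retained, and find the rates for both problems. For all radial kernels and all square integrable sources, the error on a Lipschitz domain is \(O(\delta)\) without anti-symmetry and \(O(\delta|\log\delta|)\) with it. Under a uniform exterior ball condition both errors are \(O(\delta)\).

None of these rates can be improved. In particular, we construct a fixed Lipschitz domain and a fixed bounded source for which anti-symmetry raises the optimal value by an amount of exact order \(\delta|\log\delta|\).
\end{abstract}

\noindent\textbf{Keywords:} optimal design, nonlocal diffusion, convergence rates, harmonic averaging, transport rays.

\noindent\textbf{MSC classification:} 49J45, 49J21, 49Q22, 80M50.

\section{Introduction}

Let \(\O\subset\Rn\), \(n\ge2\), be a bounded Lipschitz domain carrying a heat source \(f\in L^2(\O)\), and write \(\ell(u)=\int_\O fu\dd x\). The best way of conducting this heat to the boundary with a vanishingly small amount of material is described by the scalar Michell problem
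\begin{equation}\label{eq:loc}
\ploc=\min\bigg\{|q|(\cl\O)\;\bigg|\;q\in\mathcal{M}(\cl\O;\Rn),\
-\int_{\cl\O}\nabla\varphi\cdot\mathrm{d}q=\ell(\varphi)\ \ \forall\varphi\in C^1_0(\cl\O)\bigg\},
\end{equation}
see~\cite{BB,EB}. Here the flux \(q\) is a Radon measure, and the test functions vanish on \(\partial\O\).

Starting from the nonlocal design problem of~\cite{Kelvin}, Evgrafov and Bellido~\cite{EB} identified the corresponding limit for diffusion with an interaction horizon \(\delta>0\):
\begin{equation}\label{eq:asym}
p^*_{\delta,a}=\min\big\{\|\qnl\|_{L^{1,2}}\;\big|\;\diverx\qnl=f,\ \qnl(x,x')=-\qnl(x',x)\big\}.
\end{equation}
The mixed norm and the nonlocal divergence \(\diverx\) are recalled in Section~\ref{sec:dual}. They also introduced the relaxation
\begin{equation}\label{eq:nosym}
p^*_{\delta}=\inf\big\{\|\qnl\|_{L^{1,2}}\;\big|\;\diverx\qnl=f\big\}.
\end{equation}
Their main localization result~\cite[Theorem~5.3]{EB} is the \(\Gamma\)-convergence of the dual of~\eqref{eq:nosym} to the dual of~\eqref{eq:loc}. For~\eqref{eq:asym}, which is the problem that optimal design actually produces, they showed that \(\liminf_{\delta\searrow0}p^*_{\delta,a}\ge\ploc\). They left open the opposite inequality, the limit of the gap \(p^*_{\delta,a}-p^*_\delta\), and the feasibility in~\eqref{eq:loc} of the limiting fluxes.

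The closest later work known to us is that of Evgrafov~\cite{FMO}, in which every bond is given its own conductivity. For a uniform kernel, he proves \(\Gamma\)-convergence and recovers solutions of~\eqref{eq:loc} in the sparse regime. He also shows that without an upper bound on the conductivities the value does not depend on the horizon. That model does not cover~\eqref{eq:asym}, where the conductivity of a bond is the harmonic mean of two one-point conductivities. Error estimates are available for neighbouring problems. Slep\v{c}ev and Warren~\cite{SW} compare nonlocal and local quadratic Wasserstein distances with an error of order \(\delta^{1/2}\), and Calder and Ettehad~\cite{CE} study the continuum limit of graph eikonal equations which resemble the dual constraint of~\eqref{eq:nosym}.

Our objective is to settle the three questions above and to find the exact order of the errors. We prove that
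\[
\ploc-2n^2\delta\|f\|_{L^1(\O)}\le p^*_\delta\le p^*_{\delta,a}\le\ploc+C\delta|\log\delta|\,\|f\|_{L^2(\O)},
\]
where \(C\) depends only on \(\O\). The logarithm can be dropped for \(p^*_\delta\). It can also be dropped for \(p^*_{\delta,a}\) when \(\O\) satisfies a uniform exterior ball condition, for instance when \(\O\) is convex or of class \(C^{1,1}\). On general Lipschitz domains it cannot. Table~\ref{tab} summarizes these results.

\begin{table}[htb]
\centering
\begin{tabular}{lllll}
\toprule
Problem & Domain & Error & Upper bound & Sharpness\\
\midrule
\eqref{eq:nosym} & Lipschitz & \(\delta\) & Theorem~\ref{thm:main}, point 1 & Proposition~\ref{prop:linear}\\
\eqref{eq:asym} & Lipschitz & \(\delta|\log\delta|\) & Theorem~\ref{thm:main}, point 2 & Theorem~\ref{thm:log}\\
\eqref{eq:asym} & with exterior balls & \(\delta\) & Theorem~\ref{thm:main}, point 3 & Proposition~\ref{prop:linear}\\
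\bottomrule
\end{tabular}
\caption{Rates of convergence towards~\eqref{eq:loc}, and where they are proved.}\label{tab}
\end{table}

The paper proceeds as follows. In Section~\ref{sec:dual} we express anti-symmetry as an explicit family of inequalities for the temperatures. After smoothing, these inequalities will become a relaxed form of the local constraint \(|\nabla v|\le1\), which we study in Section~\ref{sec:local}. The main result there, Theorem~\ref{thm:local}, approximates the functions satisfying the relaxed constraint by \(1\)-Lipschitz functions without a logarithmic loss. Section~\ref{sec:nonlocal} contains the error estimates, Theorem~\ref{thm:main}, and the convergence of optimal temperatures and fluxes, Theorem~\ref{thm:conv}. The examples which establish sharpness are in Section~\ref{sec:sharp}.

\section{Dual description of the problems}\label{sec:dual}

\subsection{Admissible temperatures}

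We work in the setting of~\cite{EB}. Functions on \(\O\) are extended by zero, \(\O_r=\O+B(0,r)\), and integrals without a domain are taken over the whole space. The kernel \(\Wd\ge0\) is measurable and radial, vanishes outside \(B(0,\delta)\), and satisfies \(\int|z|^2\Wd^2(z)\dd z=n\). Equivalently,
\begin{equation}\label{eq:norm}
\int(\xi\cdot z)^2\Wd^2(z)\dd z=|\xi|^2,\qquad\forall\xi\in\Rn.
\end{equation}
The two-point gradient and the nonlocal slope of \(u:\Rn\to\R\) are
\[
\grad u(x,x')=[u(x)-u(x')]\Wd(x-x'),\qquad
\Sd u(x)=\|\grad u(x,\cdot)\|_{L^2(\Rn)}.
\]
If \(u\) vanishes outside \(\O\), then \(\grad u\) vanishes outside \(\Od\times\Od\). As an operator from \(L^2(\O)\) to \(L^2(\Od\times\Od)\), \(\grad\) is closed and densely defined. Its negative adjoint is \(\diver\), with the dense domain \(\Qd\). We put
\[
\|\qnl\|_{L^{1,2}}=\int_{\Od}\|\qnl(x,\cdot)\|_{L^2(\Od)}\dd x,
\]
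and let \(\diverx\) be the closure of \(\diver\) as an operator from \(L^{1,2}\) to \(L^2(\O)\). Its domain is \(\Qdx\), and \(\Qdx^a\) is the anti-symmetric part of this domain. By~\cite[Proposition~2.11]{EB},
\begin{equation}\label{eq:parts}
(\diverx\qnl,u)_{L^2(\O)}=-\iint\qnl\,\grad u
\end{equation}
for all \(\qnl\in\Qdx\) and all Lipschitz functions \(u\) on \(\Rn\) which vanish outside \(\O\).

Consider the three sets of temperatures
\begin{align*}
\Kloc&=\{\,u:\Rn\to\R\mid\Lip(u)\le1,\ u=0\text{ outside }\O\,\},\\
\Kd&=\{\,u\in L^2(\O)\mid\Sd u\le1\text{ a.e.}\,\},\\
\Ka&=\{\,u\in L^2(\O)\mid|(u,\diverx\qnl)_{L^2(\O)}|\le\|\qnl\|_{L^{1,2}}\ \ \forall\qnl\in\Qdx^a\,\}.
\end{align*}
The duality results of~\cite[Theorem~2.2, Propositions~3.1, 4.4, 4.5, and Section~5]{EB} say that \(\Kd\subset\Ka\) and
\begin{equation}\label{eq:duality}
\ploc=\max_{\Kloc}\ell,\qquad p^*_\delta=\max_{\Kd}\ell,\qquad p^*_{\delta,a}=\max_{\Ka}\ell.
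\end{equation}
Smallness of \(\delta\) is needed there only for the Poincar\'e inequality for \(\grad\). That inequality holds for every horizon and kernel, as we note after Proposition~\ref{prop:rho}.

\subsection{Anti-symmetry and harmonic averaging}

For \(\kappa:\Rn\to[0,\infty)\) let \(\knl(x,x')=2\kappa(x)\kappa(x')/[\kappa(x)+\kappa(x')]\), with the convention \(0/0=0\).

\begin{definition}
The set \(\Hd\) consists of all \(u\in L^2_{\mathrm{loc}}(\Rn)\) such that
\begin{equation}\label{eq:H}
\iint\knl\,|\grad u|^2\le\int\kappa,\qquad\text{for all nonnegative }\kappa\in L^1(\Rn).
\end{equation}
\end{definition}

With the arithmetic mean in place of \(\knl\), condition~\eqref{eq:H} would read \(\Sd u\le1\). The difference between the two means is controlled by
\begin{equation}\label{eq:means}
\frac{(a-b)^2}{2}\le\frac{a^2+b^2}{2}-\frac{2a^2b^2}{a^2+b^2}
=\frac{(a-b)^2(a+b)^2}{2(a^2+b^2)}\le(a-b)^2,\qquad a,b\ge0.
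\end{equation}

\begin{proposition}\label{prop:H}
The set \(\Hd\) has the following properties.
\begin{enumerate}
\item It contains every \(u\in L^2_{\mathrm{loc}}(\Rn)\) with \(\Sd u\le1\). It is stable under composition with \(1\)-Lipschitz maps of \(\R\), and under convolution with compactly supported probability densities.
\item \(\Ka\subset\Hd\).
\item Every Lipschitz function in \(\Hd\) which vanishes outside \(\O\) belongs to \(\Ka\).
\end{enumerate}
\end{proposition}
\begin{proof}
1. The first two claims are immediate. The third follows from Jensen's inequality and the translation invariance of \(\Hd\).

2. Let \(u\in\Ka\) and \(\qnl\in\Qd\). Symmetric functions are orthogonal to the range of \(\grad\), so the anti-symmetric part \(\qnl_a\) of \(\qnl\) lies in \(\Qd\) and has the same divergence. Hence
\[
|(u,\diver\qnl)|\le\|\qnl_a\|_{L^{1,2}}\le|\Od|^{1/2}\|\qnl\|_{L^2}.
\]
Since \(\grad\) is closed, \(u\) lies in its domain. By density, \(\iint\qnl\,\grad u\le\|\qnl\|_{L^{1,2}}\) for every anti-symmetric \(\qnl\in L^2(\Od\times\Od)\). For bounded \(\kappa\) we take \(\qnl=\knl\,\grad u\) and write \(I=\iint\knl|\grad u|^2\). The Cauchy--Schwarz inequality and the symmetry of \(\qnl^2\) give
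\[
I^2\le\|\qnl\|_{L^{1,2}}^2\le\int\kappa\cdot\iint\frac{\qnl^2}{\kappa(x)}
=\int\kappa\cdot\iint\frac{\qnl^2}{\knl}=I\int\kappa.
\]
Monotone convergence extends~\eqref{eq:H} to unbounded \(\kappa\).

3. Given \(\qnl\in\Qdx^a\), put \(\kappa(x)=\|\qnl(x,\cdot)\|_{L^2}\). By anti-symmetry, \(\qnl=0\) a.e.\ on \(\{\knl=0\}\), and \(\iint\qnl^2/\knl=\int\kappa=\|\qnl\|_{L^{1,2}}\). Now~\eqref{eq:parts}, the Cauchy--Schwarz inequality and~\eqref{eq:H} yield \(|(u,\diverx\qnl)|\le\|\qnl\|_{L^{1,2}}\).
\end{proof}

\section{Analysis of a relaxed local gradient constraint}\label{sec:local}

In this section constants depend only on \(n\).

\begin{definition}
For \(\epsilon>0\), the set \(\V_\epsilon\) consists of all bounded \(v:\Rn\to\R\) such that \(\Lip(v)\le2^{n/2}\) and
\begin{equation}\label{eq:form}
\int(|\nabla v|^2-1)\psi^2\le\epsilon^2\int|\nabla\psi|^2,\qquad\forall\psi\in H^1(\Rn).
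\end{equation}
\end{definition}

We want to know how far these functions are from being \(1\)-Lipschitz. Since \(v\in\V_\epsilon\) if and only if \(\epsilon^{-1}v(\epsilon\,\cdot)\in\V_1\), it is enough to consider \(\epsilon=1\).

\subsection{A pointwise estimate}

The first step is an application of Davies' method of exponential weights~\cite{Davies}.

\begin{proposition}\label{prop:davies}
Let \(v\in\V_1\), \(r\ge1\) and \(\lambda\in\R\). Suppose that the measurable sets \(A\) and \(A'\) satisfy \(|x-y|\le r\) and \(v(x)-v(y)\ge|x-y|+\lambda\) for all \(x\in A\), \(y\in A'\). Then
\begin{equation}\label{eq:twosets}
|A|\,|A'|\le Cr^{n+1}\ee^{-2\lambda}.
\end{equation}
Consequently, every \(v\in\V_\epsilon\) satisfies
\begin{equation}\label{eq:pointwise}
|v(x)-v(y)|\le|x-y|+C\epsilon\log(2+|x-y|/\epsilon),\qquad\forall x,y\in\Rn.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that both sets are nonempty, and hence bounded. Put \(\psi_t=\ee^{v}\ee^{t\Delta}(\ee^{-v}\one_{A'})\). For \(t>0\) we have \(\psi_t\in H^1(\Rn)\), and~\eqref{eq:form} gives
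\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\int\psi_t^2
=-\int\nabla(\ee^v\psi_t)\cdot\nabla(\ee^{-v}\psi_t)
=\int|\nabla v|^2\psi_t^2-\int|\nabla\psi_t|^2\le\int\psi_t^2.
\]
Thus \(\ee^{-t}\int_A\psi_t\le(|A||A'|)^{1/2}\). Inserting the heat kernel and the hypothesis, we find
\[
\ee^\lambda\int_A\int_{A'}(4\pi t)^{-n/2}\exp\Big(-\frac{(|x-y|-2t)^2}{4t}\Big)\dd y\dd x\le(|A||A'|)^{1/2}.
\]
We integrate this over \(0<t<3r\). For \(s=|x-y|\), consider the values of \(t\) with \(\sqrt{1+s}\le2t-s\le2\sqrt{1+s}\). They form an interval of length \(\frac12\sqrt{1+s}\), on which \(1+s\le2t\le3(1+s)\le6r\) and the exponential is at least \(\ee^{-2}\). The time integral of the integrand is therefore at least \(cr^{-(n-1)/2}\), and~\eqref{eq:twosets} follows.

For~\eqref{eq:pointwise} with \(\epsilon=1\), take \(A=B(x,1)\), \(A'=B(y,1)\), \(r=|x-y|+2\) and \(\lambda=v(x)-v(y)-|x-y|-2-2^{1+n/2}\). The general case follows by scaling.
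\end{proof}

\subsection{Removing the logarithm}

We now show that the logarithm in~\eqref{eq:pointwise} disappears when the error is measured in an integral norm. The argument takes place in tubes of length \(L\) and width \(\sqrt L\), and its first part is in the spirit of Moser's parabolic John--Nirenberg lemma~\cite{Moser}. For a unit vector \(e\) we write \(h^\perp=h-(e\cdot h)e\) and \(\sigma_e(h)=|h|-e\cdot h\). The function \(\sigma_e\) is subadditive, and
\begin{equation}\label{eq:sigma}
0\le\sigma_e(h)\le\frac{|h^\perp|^2}{2\,e\cdot h}\qquad\text{whenever }e\cdot h>0.
\end{equation}
Throughout this subsection \(a=2500\), and
\[
X(m,e,L)=\{\,z\in\Rn\mid|e\cdot(z-m)|\le aL,\ |(z-m)^\perp|\le a\sqrt L\,\}.
\]

\begin{proposition}\label{prop:tube}
There is \(\lambda_0=\lambda_0(n)>0\) with the following property. Let \(v\in\V_1\), \(\lambda\ge\lambda_0\), \(L\ge1\), \(X=X(m,e,L)\), and \(\varphi(z)=v(z)-e\cdot z-b\) for some \(b\in\R\). Let \(\pi\) be a measure on \(\Rn\times\Rn\) whose marginals are both bounded by the Lebesgue measure. Then the set
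\[
E=\{\,(x,y)\in X\times X\mid\varphi(x)\ge\lambda-a,\ \varphi(y)\le a,\ \sigma_e(x-y)\le a\,\}
\]
satisfies \(\pi(E)\le C\ee^{-\lambda/(n+3)}L^{(n+1)/2}\).
\end{proposition}
\begin{proof}
Put \(\eta=\ee^{-\lambda/(n+3)}\) and \(l=\max\{\eta L,1\}\le L\). Partition \(\Rn\) by a rectangular grid with step \(l\) in the direction \(e\) and step \(\sqrt l\) in the other directions. By a cell we mean a box of this grid which meets \(X\). The union of the cells has diameter at most \(CL\) and volume at most \(CL^{(n+1)/2}\). The cells are arranged in at most \(C(L/l)^{(n-1)/2}\) columns parallel to \(e\).

Call a cell \emph{hot} if \(\varphi\ge\lambda-a\) on at least the fraction \(\eta\) of its volume, and \emph{cold} if \(\varphi\le a\) on at least that fraction. We claim that, for large \(\lambda_0\),
\begin{equation}\label{eq:claim}
\left.\begin{array}{l}
x\text{ lies in a hot cell }P,\\
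y\text{ lies in a cold cell }P',\\
\sigma_e(x-y)\le a
\end{array}\right\}
\quad\Longrightarrow\quad l>1\ \text{ and }\ e\cdot(x-y)<4l.
\end{equation}
Let \(h=x-y\). From \(|h|\le e\cdot h+a\) we get \(e\cdot h\ge-a/2\) and \(|h^\perp|^2\le2a\,e\cdot h+a^2\). Every \(\tilde h\in P-P'\) satisfies \(|e\cdot(\tilde h-h)|\le2l\) and \(|(\tilde h-h)^\perp|\le2\sqrt{nl}\). Suppose that the conclusion of~\eqref{eq:claim} fails. If \(e\cdot h\ge4l\), then \(e\cdot\tilde h\ge e\cdot h/2\) and \(|\tilde h^\perp|^2\le Ce\cdot h\), so \(\sigma_e(\tilde h)\le C\) by~\eqref{eq:sigma}. Otherwise \(l=1\) and \(e\cdot h<4\), so \(|\tilde h|\le C\) and again \(\sigma_e(\tilde h)\le C\).

Let \(A=P\cap\{\varphi\ge\lambda-a\}\) and \(A'=P'\cap\{\varphi\le a\}\). For \(\tilde x\in A\) and \(\tilde y\in A'\) we then have
\[
v(\tilde x)-v(\tilde y)-|\tilde x-\tilde y|
=\varphi(\tilde x)-\varphi(\tilde y)-\sigma_e(\tilde x-\tilde y)\ge\lambda-C.
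\]
Proposition~\ref{prop:davies} gives
\[
\ee^{-\lambda}L^{n+1}=\eta^2(\eta L)^{n+1}\le|A||A'|\le CL^{n+1}\ee^{-2\lambda},
\]
which is false for large \(\lambda\). This proves~\eqref{eq:claim}.

By the bound on the marginals, the pairs \((x,y)\in E\) for which the cell of \(x\) is not hot, or the cell of \(y\) is not cold, have \(\pi\)-measure at most \(C\eta L^{(n+1)/2}\). If \(l=1\), then~\eqref{eq:claim} shows that there are no other pairs.

Suppose that \(l=\eta L>1\). Let \((x,y)\) be one of the remaining pairs, and let \(P\) be the cell of \(x\). For each integer \(j\ge4+a\) we have \(\sigma_e(x+jle-y)\le a\) and \(e\cdot(x+jle-y)\ge4l\). By~\eqref{eq:claim}, \(P+jle\) is not a hot cell. Hence the first components of the remaining pairs occupy at most \(5+a\) cells in each column. These cells have total volume at most
\[
C(L/l)^{(n-1)/2}\,l^{(n+1)/2}=C\eta L^{(n+1)/2},
\]
which completes the proof.
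\end{proof}

The tubes will be provided by transport rays. Given a \(1\)-Lipschitz function \(w\) on \(\Rn\), we call a pair \((x,y)\) \emph{tight} if \(w(x)-w(y)=|x-y|\ge200\). Such a pair has the length \(L=|x-y|\), the direction \(e=(x-y)/L\), the midpoint \(m\), and the \emph{core}
\[
\{\,z\in\Rn\mid|e\cdot(z-m)|\le L/10,\ |(z-m)^\perp|\le\sqrt L\,\}.
\]
The next statement is a variant of the classical Lipschitz continuity of ray directions, see~\cite{CFM}.

\begin{proposition}\label{prop:rays}
Let \((x,y)\) and \((x',y')\) be tight pairs whose cores intersect and whose lengths satisfy \(L'\le2L\). Put \(r(z)=w(z)-w(m)-e\cdot(z-m)\). Then \(x',y'\in X(m,e,L)\), and each of \(|r(x')|\), \(|r(y')|\) and \(\sigma_e(x'-y')\) is at most \(a\).
\end{proposition}
\begin{proof}
The function \(w\) is affine with slope one along both segments. The inequalities \(w(x)-|x-z|\le w(z)\le w(y)+|z-y|\) and~\eqref{eq:sigma} imply that
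\begin{equation}\label{eq:affine}
|r(z)|\le2|(z-m)^\perp|^2/L\qquad\text{whenever }|e\cdot(z-m)|\le L/4.
\end{equation}
There is a point \(p\in[x',y']\) with \(|p-m'|\le L'/10\) whose distance from the core of \((x,y)\) is at most \(\sqrt{2L}\le L/10\). Thus \(|e\cdot(p-m)|\le L/5\) and \(|(p-m)^\perp|\le3\sqrt L\), whence \(|r(p)|\le18\).

Let \(\theta=|e-e'|\). Along \([x',y']\) the derivative of \(r\) in the direction \(e'\) is \(1-e\cdot e'=\theta^2/2\). Applying~\eqref{eq:affine} at the points \(p\pm L'e'/40\), we obtain
\[
\frac{L'\theta^2}{40}\le\frac4L\Big(3\sqrt L+\frac{L'\theta}{40}\Big)^2\le72+\frac{L'\theta^2}{100}.
\]
Therefore \(\sigma_e(x'-y')=L'\theta^2/2\le2400\). For \(z\in\{x',y'\}\) it follows that \(|r(z)|\le2418\), \(|e\cdot(z-m)|\le3L\), and \(|(z-m)^\perp|\le3\sqrt L+L'\theta\le101\sqrt L\).
\end{proof}

We combine these propositions through the duality between best \(L^1\)-approximation by Lipschitz functions and mass transport. A discrete form of this duality, phrased in terms of matchings, is used in property testing~\cite{BRY}.

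\begin{theorem}\label{thm:local}
Let \(v\in\V_\epsilon\), and let \(B\) be a closed ball of radius at least \(\epsilon\). There is a \(1\)-Lipschitz function \(w\) on \(\Rn\) such that
\[
|\{\,x\in B\mid|v(x)-w(x)|\ge\lambda\epsilon\,\}|\le C\ee^{-\lambda/(n+3)}|B|,\qquad\forall\lambda>0.
\]
In particular, \(\|v-w\|_{L^2(B)}\le C\epsilon|B|^{1/2}\).
\end{theorem}
\begin{proof}
We may assume that \(\epsilon=1\) and \(\lambda\ge\max\{\lambda_0,200\cdot2^{n/2}\}\). By the Arzel\`a--Ascoli theorem, some \(w\) minimizes \(\int_B|v-w|\) among the \(1\)-Lipschitz functions on \(B\). We extend it to a \(1\)-Lipschitz function on \(\Rn\).

The objective is convex and continuous on \(L^1(B)\). The optimality condition therefore provides \(\zeta\in L^\infty(B)\) such that \(|\zeta|\le1\), \(\zeta=\sign(v-w)\) on \(\{v\ne w\}\), and \(\int_B\zeta\tilde w\le\int_B\zeta w\) for all \(1\)-Lipschitz \(\tilde w\). In particular \(\int_B\zeta=0\). By Kantorovich--Rubinstein duality~\cite[Theorems~1.3 and~1.14]{Villani}, there is a measure \(\pi\) on \(B\times B\) with marginals \(\zeta_+\dd x\) and \(\zeta_-\dd y\) such that \(\int|x-y|\dd\pi=\int_B\zeta w\). It is concentrated on pairs with \(w(x)-w(y)=|x-y|\) and \(v(y)\le w(y)\). Hence \(|B\cap\{v-w\ge\lambda\}|=\pi(\Lambda)\), where
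\[
\Lambda=\{\,(x,y)\in B\times B\mid w(x)-w(y)=|x-y|,\ v(x)\ge w(x)+\lambda,\ v(y)\le w(y)\,\}.
\]
All pairs in \(\Lambda\) are tight, because \(2^{n/2}|x-y|\ge v(x)-v(y)\ge\lambda\).

We select pairs from \(\Lambda\) one at a time. Among the pairs whose cores miss all previously selected cores, we take one whose length is at least half of the supremum of their lengths. The cores lie in the concentric ball \(3B\), and the core of a pair of length \(L\) has volume \(c_nL^{(n+1)/2}\). The process therefore stops, and the selected lengths satisfy \(\sum_kL_k^{(n+1)/2}\le C|B|\).

The core of any \((x',y')\in\Lambda\) meets a selected core. If the \(k\)-th is the first that it meets, then \(|x'-y'|\le2L_k\). By Proposition~\ref{prop:rays}, the pair \((x',y')\) lies in the set \(E\) of Proposition~\ref{prop:tube} for the tube \(X(m_k,e_k,L_k)\) and the function \(\varphi(z)=v(z)-w(m_k)-e_k\cdot(z-m_k)\). Summing over \(k\) gives \(\pi(\Lambda)\le C\ee^{-\lambda/(n+3)}|B|\). The same argument applies to \(-v\) and \(-w\).
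\end{proof}

\section{Analysis of the nonlocal problems}\label{sec:nonlocal}

\subsection{Comparison of local and nonlocal slopes}

We use two convolution kernels. Identifying \(\Wd\) with its radial profile, we put
\[
\rho_\delta(z)=\int_{|z|}^\infty r\,\Wd^2(r)\dd r,\qquad
\phi_\delta(z)=c_{n,\delta}\exp\Big(-\frac{|z|}{n\delta}\Big),
\]
where \(c_{n,\delta}\) is chosen so that \(\int\phi_\delta=1\). Note that \(\int\rho_\delta=n^{-1}\int|z|^2\Wd^2=1\) and \(\int|z|\phi_\delta=n^2\delta\). The first kernel and formula~\eqref{eq:translation} below are known from the theory of nonlocal gradients, see~\cite{CKS} and the references therein. Kernels of both types are used by Slep\v{c}ev and Warren~\cite{SW} to turn local flows into nonlocal ones.

\begin{proposition}\label{prop:rho}
Assume that \(u\) and \(\Sd u\) are in \(L^2_{\mathrm{loc}}(\Rn)\).
\begin{enumerate}
\item We have \(\rho_\delta*u\in H^1_{\mathrm{loc}}(\Rn)\), and for almost all \(x\)
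\begin{equation}\label{eq:pyth}
[\Sd u(x)]^2=|\nabla(\rho_\delta*u)(x)|^2+\min_{\xi\in\Rn}\int|u(x+z)-u(x)-\xi\cdot z|^2\Wd^2(z)\dd z.
\end{equation}
\item If \(u\in L^2(\Rn)\) and \(|h|\le3\delta\), then \(\|u(\cdot+h)-u\|_{L^2}\le C_n\delta\|\Sd u\|_{L^2}\).
\end{enumerate}
\end{proposition}
\begin{proof}
1. For \(s>0\) let \(\rho^s=\int_s^\infty r\Wd^2(r)\one_{B(0,r)}\dd r\). The divergence theorem on each ball gives
\[
\nabla(\rho^s*u)(x)=\int_{|z|>s}[u(x+z)-u(x)]z\,\Wd^2(z)\dd z
\]
for smooth \(u\), and by density for \(u\in L^2_{\mathrm{loc}}\). The integral of the absolute value of the integrand over \(\Rn\) is at most \(\sqrt n\,\Sd u(x)\). Letting \(s\searrow0\), we get
\begin{equation}\label{eq:translation}
\nabla(\rho_\delta*u)(x)=\int[u(x+z)-u(x)]z\,\Wd^2(z)\dd z.
\end{equation}
By~\eqref{eq:norm} the coordinates \(z_1,\dots,z_n\) are orthonormal in \(L^2(\Wd^2\dd z)\), so~\eqref{eq:pyth} is the Pythagorean theorem.

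2. Since \(n\ge2\), the mean of \(1-\cos(ts_1)\) over \(s\in\mathbb{S}^{n-1}\) is at least \(c_n\min\{t^2,1\}\). For \(|z|\le\delta\) we have \(\min\{|\xi|^2|z|^2,1\}\ge|z|^2\min\{|\xi|^2,\delta^{-2}\}\). Plancherel's theorem thus gives
\begin{equation}\label{eq:fourier}
\|\Sd u\|_{L^2}^2=2\iint(1-\cos\xi\cdot z)\Wd^2(z)|\hat u(\xi)|^2\dd z\dd\xi
\ge c_n\int\min\{|\xi|^2,\delta^{-2}\}|\hat u(\xi)|^2\dd\xi.
\end{equation}
The claim follows, because \(|\ee^{ih\cdot\xi}-1|^2\le9\delta^2\min\{|\xi|^2,\delta^{-2}\}\).
\end{proof}

For \(u\in L^2(\O)\) we have \(|\hat u|^2\le|\O|\|u\|_{L^2}^2\), so a small ball of frequencies carries at most half of \(\|u\|^2_{L^2}\). Hence~\eqref{eq:fourier} also yields the Poincar\'e inequality mentioned after~\eqref{eq:duality}.

Identity~\eqref{eq:pyth} bounds a local slope by a nonlocal one. The exponential kernel gives a converse, again with constant one. We write \(\mathcal{T}_b(s)=\sign(s)(|s|-b)_+\) for soft thresholding, and \(\Phi_\delta=\rho_\delta*\phi_\delta\).

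\begin{proposition}\label{prop:phi}
Every Lipschitz function \(v\) on \(\Rn\) satisfies
\begin{equation}\label{eq:commute}
[\Sd(\phi_\delta*v)]^2\le\Phi_\delta*|\nabla v|^2,\qquad|\phi_\delta*v-v|\le n^2\delta\Lip(v).
\end{equation}
If \(\Lip(v)\le1\), then \(u=\mathcal{T}_{n^2\delta}(\phi_\delta*v)\) vanishes wherever \(v\) does, and satisfies \(\Sd u\le1\) and \(|u-v|\le2n^2\delta\).
\end{proposition}
\begin{proof}
Only the first inequality needs an argument. Fix \(x\), and let \(\xi=(\Phi_\delta*\nabla v)(x)\) and
\[
J=\int\Phi_\delta(x-y)|\nabla v(y)-\xi|^2\dd y=(\Phi_\delta*|\nabla v|^2)(x)-|\xi|^2.
\]
The values of \(\phi_\delta\) at two points within distance \(2\delta\) differ by a factor of at most \(\ee^{2/n}\le\ee\). For \(|z|\le\delta\) we therefore have \(|\nabla\phi_\delta(x+z-y)|\le\ee(n\delta)^{-1}\Phi_\delta(x-y)\). Since \(\int\nabla\phi_\delta=0\),
\[
|\nabla^2(\phi_\delta*v)(x+z)|=\bigg|\int\nabla\phi_\delta(x+z-y)\otimes[\nabla v(y)-\xi]\dd y\bigg|\le\frac{\ee}{n\delta}J^{1/2}.
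\]
We apply~\eqref{eq:pyth} to \(\phi_\delta*v\). The first term on its right-hand side is \(|\xi|^2\). By Taylor's theorem the second is at most
\[
\frac{\ee^2J}{4n^2\delta^2}\int|z|^4\Wd^2(z)\dd z\le\frac{\ee^2}{4n}J\le J.\qedhere
\]
\end{proof}

\subsection{Relationship between~\eqref{eq:H} and~\eqref{eq:form}}

Let \(\chi_\delta\) be the uniform probability density on \(B(0,\delta)\), and put \(k_\delta=\rho_\delta*\rho_\delta*\chi_\delta\). This is a bounded probability density which vanishes outside \(B(0,3\delta)\).

\begin{proposition}\label{prop:reduce}
If \(u\in\Hd\) belongs to \(L^2(\Rn)+L^\infty(\Rn)\), then \(k_\delta*u\in\V_\epsilon\) with \(\epsilon=2^{n/2}\delta\).
\end{proposition}
\begin{proof}
The choice \(\kappa=\one_{B(x,2\delta)}\) in~\eqref{eq:H} shows that \(\chi_\delta*(\Sd u)^2\le2^n\). By~\eqref{eq:pyth}, the function \(u_1=\chi_\delta*\rho_\delta*u\) is \(2^{n/2}\)-Lipschitz. So is the bounded function \(v=\rho_\delta*u_1=k_\delta*u\), and moreover \(|\nabla v|\le\Sd u_1\).

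Proposition~\ref{prop:H} gives \(u_1\in\Hd\). For \(\psi\in C_c^\infty(\Rn)\) we use~\eqref{eq:H} with \(\kappa=\psi^2\), followed by~\eqref{eq:means} and~\eqref{eq:norm}:
\begin{align*}
\int[(\Sd u_1)^2-1]\psi^2
&\le\iint|\psi(x+z)-\psi(x)|^2\,|u_1(x+z)-u_1(x)|^2\Wd^2(z)\dd x\dd z\\
&\le2^n\delta^2\iint|\nabla\psi(x)\cdot z|^2\Wd^2(z)\dd x\dd z=2^n\delta^2\int|\nabla\psi|^2.
\end{align*}
This proves~\eqref{eq:form} for such \(\psi\), and by density for all \(\psi\in H^1(\Rn)\).
\end{proof}

\subsection{Rates of convergence}

We say that \(\O\) satisfies a \emph{uniform exterior ball condition} if, for some \(r>0\), each point of \(\partial\O\) lies on the boundary of an open ball of radius \(r\) disjoint from \(\O\). Let \(d_H\) be the Hausdorff distance between subsets of \(L^2(\O)\). By~\eqref{eq:duality},
\begin{equation}\label{eq:values}
|p^*_\delta-\ploc|\le d_H(\Kd,\Kloc)\|f\|_{L^2},\qquad
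|p^*_{\delta,a}-\ploc|\le d_H(\Ka,\Kloc)\|f\|_{L^2}.
\end{equation}

\begin{theorem}\label{thm:main}
There are \(C>0\) and \(\delta_0\in(0,1/2)\), depending only on \(\O\), such that the following estimates hold for all \(\delta<\delta_0\) and all kernels \(\Wd\).
\begin{enumerate}
\item \(d_H(\Kd,\Kloc)\le C\delta\).
\item \(d_H(\Ka,\Kloc)\le C\delta|\log\delta|\).
\item If \(\O\) satisfies a uniform exterior ball condition, then \(d_H(\Ka,\Kloc)\le C\delta\).
\end{enumerate}
The optimal values converge at the same rates by~\eqref{eq:values}. In addition,
\(p^*_{\delta,a}\ge p^*_\delta\ge\ploc-2n^2\delta\|f\|_{L^1(\O)}\).
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:phi}, each element of \(\Kloc\) is within \(2n^2\delta\), in the uniform norm, of an element of \(\Kd\subset\Ka\). This proves the last assertion and one half of each distance estimate.

For the other half let \(u\in\Ka\). Taking \(\kappa=\one_{\Od}\) in~\eqref{eq:H} gives \(\|\Sd u\|_{L^2}^2\le|\Od|\). By Proposition~\ref{prop:rho}, point 2,
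\begin{equation}\label{eq:close}
\|u-\rho_\delta*u\|_{L^2}+\|u-k_\delta*u\|_{L^2}\le C\delta.
\end{equation}
Both convolutions vanish outside \(\O_{4\delta}\). A Lipschitz domain satisfies a uniform exterior cone condition, so for small \(\delta\) every point outside \(\O\) is within \(C\delta\) of a point outside \(\O_{4\delta}\). As \(k_\delta*u\) is \(2^{n/2}\)-Lipschitz, we conclude that
\begin{equation}\label{eq:outside}
|k_\delta*u|\le C\delta\qquad\text{on }\Rn\setminus\O.
\end{equation}

1. If \(u\in\Kd\), then \(\rho_\delta*u\) is \(1\)-Lipschitz by~\eqref{eq:pyth}, and hence also obeys the bound in~\eqref{eq:outside}. Thus \(\mathcal{T}_{C\delta}(\rho_\delta*u)\in\Kloc\), and~\eqref{eq:close} gives the claim.

2. Let \(v=k_\delta*u\) and \(w_0(x)=\min_{y\in\cl\O}[v(y)+|x-y|]\). The function \(w_0\) is \(1\)-Lipschitz. Proposition~\ref{prop:reduce} and~\eqref{eq:pointwise} show that \(|v-w_0|\le C\delta|\log\delta|\) on \(\cl\O\). By~\eqref{eq:outside}, the number \(b=\max_{\partial\O}|w_0|\) is at most \(C\delta|\log\delta|\). Then \(\one_\O\mathcal{T}_b(w_0)\in\Kloc\), and~\eqref{eq:close} again gives the claim.

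3. We first continue \(u\) outside \(\O\) with nearly maximal downward slope. Let \(r\) be the radius of the exterior balls. Proposition~\ref{prop:phi}, applied to \(\min\{\dist(\cdot,\O_{2\delta}),r\}\), yields a function \(h\in\Hd\) which vanishes on \(\O_{2\delta}\) and differs from \(\min\{\dist(\cdot,\O),r\}\) by at most \(C\delta\). Now \(\grad u\) vanishes unless both of its arguments are in \(\Od\), while \(\grad h\) vanishes unless both are outside \(\Od\). Adding~\eqref{eq:H} for \(u\) and \(\kappa\one_{\Od}\) to~\eqref{eq:H} for \(h\) and \(\kappa\one_{\Rn\setminus\Od}\), we see that \(u-h\in\Hd\).

Put \(v=k_\delta*(u-h)\). By~\eqref{eq:close} and~\eqref{eq:outside},
\begin{equation}\label{eq:ext}
\|u-v\|_{L^2(\O)}\le C\delta,\qquad|v+\dist(\cdot,\O)|\le C\delta\quad\text{on }\O_r\setminus\O.
\end{equation}
Fix a closed ball \(B\supset\O_r\). Proposition~\ref{prop:reduce} and Theorem~\ref{thm:local} provide a \(1\)-Lipschitz function \(w_0\) such that \(g=v-w_0\) satisfies \(\|g\|_{L^2(B)}\le C\delta\).

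To restore the boundary condition we reflect across \(\partial\O\), a device used for transport densities in~\cite{DS}. Let \(d=\dist(\cdot,\Rn\setminus\O)\) and \(\theta=r/(2\diam\O)\). Almost every \(x\in\O\) has a unique nearest boundary point \(p\), and we put \(y(x)=p-\theta(x-p)\). The exterior ball at \(p\) is tangent to \(B(x,d(x))\), so its centre is \(p-r(x-p)/d(x)\). Since \(\theta d(x)\le r/2\), it follows that \(\dist(y(x),\O)=\theta d(x)\) and
\[
(y(x)-p)\cdot(p'-p)\le\tfrac14|p'-p|^2,\qquad\forall p'\in\partial\O.
\]
Adding these inequalities for two points \(x,x'\) with nearest boundary points \(p,p'\) gives \(|p-p'|\le2|y(x)-y(x')|\). As \(x=p+(p-y(x))/\theta\), the map \(y(\cdot)\) has a Lipschitz inverse. Consequently \(\|g\circ y\|_{L^2(\O)}\le C\|g\|_{L^2(B)}\le C\delta\). By~\eqref{eq:ext},
\[
w_0(x)\le w_0(y(x))+(1+\theta)d(x)\le d(x)+|g(y(x))|+C\delta.
\]
Since \(\|u-w_0\|_{L^2(\O)}\le C\delta\), we obtain \(\|(u-d)_+\|_{L^2(\O)}\le C\delta\). The same bound holds for \(-u\in\Ka\). Finally, \(w=\max\{-d,\min\{w_0,d\}\}\) belongs to \(\Kloc\), and \(|u-w|\le|u-w_0|+(|u|-d)_+\) in \(\O\).
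\end{proof}

\subsection{Convergence of optimal temperatures and fluxes}

Problem~\eqref{eq:asym} has a solution by~\cite[Theorem~4.3]{EB}. One-point fluxes are recovered through
\[
R_\delta\qnl(x)=\int_{\Od}(x-x')\qnl(x,x')\Wd(x-x')\dd x'.
\]
We need two facts from~\cite[Propositions~4.9 and~4.11]{EB}. First, \(\|R_\delta\qnl\|_{L^1}\le\|\qnl\|_{L^{1,2}}\). Second, if the fluxes \(\qnl_\delta\) are bounded in \(L^{1,2}\) and \(\diverx\qnl_\delta=f\), then every weak\(^*\) limit point of the measures \(R_\delta\qnl_\delta\dd x\) as \(\delta\searrow0\) satisfies the constraint in~\eqref{eq:loc} for all \(\varphi\in C^1_c(\O)\).

\begin{theorem}\label{thm:conv}
Let \(\O\) be any bounded Lipschitz domain, and let \(\delta\searrow0\).
\begin{enumerate}
\item We have \(p^*_{\delta,a}\to\ploc\). The problems of minimizing \(-\ell\) over \(\Ka\) \(\Gamma\)-converge in \(L^2(\O)\) to that of minimizing \(-\ell\) over \(\Kloc\). Every sequence of their solutions has a subsequence converging in \(L^2(\O)\) to a solution of the limit problem.
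\item If \(\qnl_\delta\) solves~\eqref{eq:asym}, then the measures \(R_\delta\qnl_\delta\dd x\) are bounded, and each of their weak\(^*\) limit points solves~\eqref{eq:loc}.
\end{enumerate}
\end{theorem}
\begin{proof}
1. This follows from Theorem~\ref{thm:main}, point 2, because \(\Kloc\) is compact in \(L^2(\O)\) and \(\ell\) is continuous.

2. The masses are at most \(p^*_{\delta,a}\). A limit point \(q\) is thus supported in \(\cl\O\) and has \(|q|(\cl\O)\le\ploc\). Let \(\varphi\in C^1_0(\cl\O)\). Choose cut-off functions \(\zeta_j\in C_c^\infty(\O;[0,1])\) which equal one at distances greater than \(1/j\) from \(\partial\O\) and satisfy \(|\nabla\zeta_j|\le Cj\). The gradients \(\nabla(\zeta_j\varphi)\) are uniformly bounded and converge to \(\nabla\varphi\) at every point of \(\O\). By dominated convergence, the restriction of \(q\) to \(\O\) is feasible in~\eqref{eq:loc}. Hence \(|q|(\O)\ge\ploc\). It follows that \(|q|(\partial\O)=0\) and that \(q\) is optimal.
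\end{proof}

\section{Sharpness of the rates and the cost of anti-symmetry}\label{sec:sharp}

A lower bound on the error requires \(\delta\) to be the actual range of the kernel. In this section we therefore fix an arbitrary kernel \(\omega_1\) of horizon one, and put
\[
\Wd(z)=\delta^{-1-n/2}\omega_1(z/\delta).
\]
This includes the truncated power kernels of~\cite{EB}. Constants may now depend on \(\omega_1\).

\subsection{A boundary layer of order \texorpdfstring{\(\delta\)}{delta}}

\begin{proposition}\label{prop:linear}
Let \(\O=B(0,1)\). There are a nonnegative \(f\in C_c^\infty(\O)\) and \(c>0\) such that \(p^*_{\delta,a}\ge p^*_\delta\ge\ploc+c\delta\) for all small \(\delta\).
\end{proposition}
\begin{proof}
We begin with a one-dimensional profile. For a Lipschitz function \(g:\R\to\R\) let
\[
\mathsf{s}g(t)=\bigg[\int|g(t+z_1)-g(t)|^2\omega_1^2(z)\dd z\bigg]^{1/2}.
\]
This is continuous in \(t\), a seminorm in \(g\), and at most \(\Lip(g)\). Let \(r\in(0,1]\) be the smallest radius outside which \(\omega_1\) vanishes a.e. For \(g_0(t)=t_+\) we have \(\mathsf{s}g_0=0\) on \((-\infty,-1]\). We also have \(\mathsf{s}g_0(t)<1\) for \(t<r\), because \(\omega_1\) does not vanish a.e.\ on \(\{z_1<-t_+\}\).

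Let \(g_1(t)=\min\{t_+/\eta,1\}\) with \(0<\eta<r/4\). For \(t\ge r-\eta\) we have \([\mathsf{s}g_1(t)]^2\le\int_{|z|>r-2\eta}\omega_1^2\), and we fix \(\eta\) so that this integral is at most \(1/36\). Next we fix \(b\in(0,1)\) so small that \(\mathsf{s}(g_0+bg_1)\le1\) on \((-\infty,r-\eta]\). Then \(\mathsf{s}(g_0+bg_1)\) is at most \(1+b/6\) everywhere, and at most \(1\) on \([2,\infty)\). Define
\[
g(t)=(1-b/6)[g_0(t)+bg_1(t)]+(b/6)g_0(t-3).
\]
The last term does not contribute to \(\mathsf{s}g(t)\) for \(t\le2\), so \(\mathsf{s}g\le1\) on \(\R\). Moreover \(g\) is nondecreasing, vanishes on \((-\infty,0]\), and satisfies \(g(t)\ge t+b/3\) for \(t\ge3\).

Let \(\tilde d(x)=1-|x|\) for \(|x|\ge1/2\), and \(\tilde d(x)=3/4-|x|^2\) otherwise. Then \(|\nabla\tilde d|\le1\) and \(|\tilde d(x+z)-\tilde d(x)-\nabla\tilde d(x)\cdot z|\le|z|^2\). Since \(g\) is monotone and the kernel is radial, \(u=\delta g(\tilde d/\delta)\) satisfies \(\Sd u\le1+C_0\delta\) with \(C_0=\sqrt n\Lip(g)\). Thus \(u/(1+C_0\delta)\in\Kd\).

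Take any nonzero smooth \(f\ge0\) with compact support in \(\{0<\tilde d<\min\{1/2,b/(6C_0)\}\}\). Then \(\ploc=\int_\O f\tilde d\), and for small \(\delta\) we have on this support
\[
\frac{u}{1+C_0\delta}-\tilde d\ge\frac{b\delta/3-C_0\delta\tilde d}{1+C_0\delta}\ge\frac{b\delta}{12}.
\]
The claim follows from~\eqref{eq:duality}.
\end{proof}

\subsection{A domain on which anti-symmetry costs a logarithm}

We construct a domain in which the heat has to leave through a Cantor set, along rays which are nearly parallel at small scales.

Let \(K\subset[0,1]\) be the middle-third Cantor set, and let \(\Theta:\R\to[0,1]\) be the Cantor function, extended by constants. It maps \(K\) onto \([0,1]\) and is H\"older continuous with exponent \(\alpha=\log2/\log3>1/2\). Consider the plane curve \(\gamma\), with its unit tangent and normal,
\[
\gamma(s)=\Big(s,-\int_0^s\Theta\Big),\qquad
\tau(s)=\frac{(1,-\Theta(s))}{\sqrt{1+\Theta(s)^2}},\qquad
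\nu(s)=\frac{(\Theta(s),1)}{\sqrt{1+\Theta(s)^2}}.
\]
The region below \(\gamma\) is convex. We regard \(\tau\) and \(\nu\) as vectors in \(\Rn\) by appending zeros. Let \(D(x)\) be the signed distance from \((x_1,x_2)\) to the curve, positive above it, and let
\[
\Sigma=\gamma(K)\times[0,1]^{n-2},\qquad t(x)=\dist(x,\Sigma).
\]
For almost all \(x\) we have \(\nabla t(x)=(x-p)/t(x)\), where \(p\) is the nearest point of \(\Sigma\). Likewise \(\nabla D(x)=\nu(s)\), where \(\gamma(s)\) is the point of the curve nearest to \((x_1,x_2)\). If \(p_0\in\Sigma\) has first coordinate \(s_0\), then \(|s-s_0|\le2|x-p_0|\), and hence
\begin{equation}\label{eq:holder}
|\nabla D(x)-\nu(s_0)|\le C|x-p_0|^\alpha.
\end{equation}

With the box \(\Pi=\{\,|x_2|<30n,\ |x_i|<10\text{ for }i\ne2\,\}\) we define
\begin{equation}\label{eq:example}
\begin{gathered}
\O=\{\,x\in\Pi\mid D(x)+t(x)/5>0\,\},\qquad f=\one_F,\\
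F=\{\,p+\lambda\nu(p_1)\mid p=(p_1,\dots,p_n)\in\Sigma,\ 1\le\lambda\le2\,\}.
\end{gathered}
\end{equation}
The function \(D+t/5\) is \(6/5\)-Lipschitz, vanishes at the origin, and has \(x_2\)-derivative greater than \(1/2\). So \(\O\) is the part of \(\Pi\) above a Lipschitz graph which stays away from the top and bottom of \(\Pi\). It is therefore a bounded Lipschitz domain.

By convexity, \(D=t\in[1,2]\) on the compact set \(F\), and so \(F\subset\O\). In the plane, the identity minus the projection onto the convex region is \(1\)-Lipschitz. It maps the cross-section of \(F\) onto \(\{\lambda\nu(s)\mid s\in K,\ 1\le\lambda\le2\}\), which is an annular sector because \(\Theta(K)=[0,1]\). Hence \(|F|>0\). Finally, \(\Sigma\) is disjoint from \(\O\), so that
\begin{equation}\label{eq:plocF}
\ploc\le\int_Ft\dd x.
\end{equation}

Let \(Z_\delta\) be the set of \(z\in\Rn\) such that
\[
c_0\delta\le|z|\le\delta,\qquad z\cdot\nu(s)\ge\tfrac25|z|,\qquad z\cdot\tau(s)\ge\tfrac15|z|,\qquad\forall s\in\R.
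\]
The last two conditions hold for all directions close to \((\sqrt3/2,1/2,0,\dots,0)\). We can thus fix \(c_0>0\) so that \(\mu=\int_{Z_\delta}|z|^2\Wd^2(z)\dd z\) is positive. This number does not depend on \(\delta\). With \(M=120^2\) we put
\[
W=\frac{\delta}{t}\,\one_{\{M\delta<t<\sqrt\delta\}},\qquad
Y=|\nabla D-\nabla t|^2\,\one_{\{t<3\sqrt\delta\}}.
\]
The gaps of \(K\) lead to the following inequality of Hardy type.

\begin{proposition}\label{prop:hardy}
There is \(C_1>0\) such that for all small \(\delta\), all \(z\in Z_\delta\) and all \(\psi\in L^2(\Rn)\),
\[
\int W\psi^2\le C_1\int Y\psi^2+C_1\int_{\{t<3\sqrt\delta\}}|\psi(x+z)-\psi(x)|^2\dd x.
\]
\end{proposition}
\begin{proof}
Let \(T=2^jM\delta<\sqrt\delta\) with an integer \(j\ge0\), and put
\[
A_T=\{T\le t<2T\},\qquad A_T^*=\{T/2\le t<3T\},\qquad N=\lceil\sqrt{T/\delta}\,\rceil\ge120.
\]
Since \(N\delta\le2\sqrt{\delta T}\le T/2\), for \(x\in A_T\) all the points \(x_k=x+kz\), \(0\le k<N\), lie in \(A_T^*\). We claim that, for almost all \(x\in A_T\),
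\begin{equation}\label{eq:porous}
Y(x_k)\ge c\delta/T\qquad\text{for at least }N/100\text{ indices }k.
\end{equation}

Let \(p_k\in\Sigma\) be nearest to \(x_k\), and let \(s_k\in K\) be its first coordinate. Then \(|x_k-p_0|\le3T\) and \(|s_k-s_0|\le6T\). The numbers
\[
\xi_k=s_0+\tau(s_0)\cdot(x_k-p_0)/|\gamma'(s_0)|
\]
form an arithmetic progression with a step \(h\in[c_0\delta/8,\delta]\). We write \(x_k-p_0=t(x_k)\nabla t(x_k)+(p_k-p_0)\). The H\"older continuity of \(\gamma'\) gives
\[
\tau(s_0)\cdot(p_k-p_0)=|\gamma'(s_0)|(s_k-s_0)+O(T^{1+\alpha}),
\]
and~\eqref{eq:holder} gives \(|\tau(s_0)\cdot\nabla t(x_k)|\le Y(x_k)^{1/2}+CT^\alpha\). Therefore
\begin{equation}\label{eq:xi}
\dist(\xi_k,K)\le|\xi_k-s_k|\le3T\,Y(x_k)^{1/2}+CT^{1+\alpha}.
\end{equation}
The interval \([\xi_0,\xi_{N-1}]\) has length \(l=(N-1)h\le1\). It contains a triadic interval of length at least \(l/6\), whose open middle third misses \(K\). The central third of this gap has length at least \(l/54\), and its distance from \(K\) is at least \(l/54\ge c\sqrt{\delta T}\). It contains at least \((N-1)/54-1\ge N/100\) of the points \(\xi_k\). On the other hand \(T^{1+\alpha}\le\delta^{(2\alpha-1)/4}\sqrt{\delta T}\), and \(2\alpha>1\). For small \(\delta\), inequality~\eqref{eq:xi} thus implies~\eqref{eq:porous}.

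For each \(k\) we have \(\psi(x)^2\le2\psi(x_k)^2+2N\sum_{i<N}|\psi(x_i+z)-\psi(x_i)|^2\). Averaging over the indices in~\eqref{eq:porous}, we get
\[
\frac\delta T\psi(x)^2\le\frac CN\sum_{k<N}Y(x_k)\psi(x_k)^2+\frac{2N\delta}{T}\sum_{i<N}|\psi(x_i+z)-\psi(x_i)|^2.
\]
We integrate over \(A_T\) and use \(N^2\delta\le4T\) to obtain
\[
\int_{A_T}W\psi^2\le C\int_{A_T^*}Y\psi^2+8\int_{A_T^*}|\psi(x+z)-\psi(x)|^2\dd x.
\]
The sets \(A_T^*\) are contained in \(\{t<3\sqrt\delta\}\), and no point lies in more than three of them. Summation over \(T\) completes the proof.
\end{proof}

\begin{theorem}\label{thm:log}
For the domain and the source in~\eqref{eq:example} there are \(c,C>0\) such that, for all small \(\delta\), both \(p^*_{\delta,a}-\ploc\) and \(p^*_{\delta,a}-p^*_\delta\) lie between \(c\delta|\log\delta|\) and \(C\delta|\log\delta|\).
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:main}, points 1 and 2, it suffices to bound \(p^*_{\delta,a}-\ploc\) from below. Fix \(\beta\in(0,1]\) with \(3\beta C_1\le9/100\) and \(150\beta C_1\le\mu\), and define
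\[
v_1=\tfrac9{10}D+\tfrac1{10}t+\beta\delta\int_0^{t}\one_{\{M\delta<s<\sqrt\delta\}}\frac{\mathrm{d}s}{s},\qquad
v=\min\{v_1,\dist(\cdot,\Rn\setminus\Pi)\}.
\]
The last term of \(v_1\) has the gradient \(\beta W\nabla t\), with \(\beta W\le1/100\), and so it is at most \(t/100\). It follows that \(v\le0\) outside \(\O\), and that \(v=v_1\) on \(\{t\le3\}\). As \(\nabla D\) and \(\nabla t\) are unit vectors,
\[
\big|\tfrac9{10}\nabla D+\tfrac1{10}\nabla t\big|^2=1-\tfrac9{100}|\nabla D-\nabla t|^2.
\]
Consequently, almost everywhere in \(\Rn\),
\[
|\nabla v|^2\le1+V,\qquad\text{where }V=3\beta W-\tfrac9{100}Y\text{ and }|V|\le1.
\]

Let \(u=\phi_\delta*v\) and \(\Phi^0=\Phi_\delta\one_{B(0,1)}\). For small \(\delta\), the masses of \(\phi_\delta\) and \(\Phi_\delta\) outside \(B(0,1)\) are less than \(\delta\). Hence~\eqref{eq:commute} gives
\begin{equation}\label{eq:slopeV}
(\Sd u)^2\le1+\delta+\Phi^0*V.
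\end{equation}
For \(z\in Z_\delta\) we have \(z\cdot\nabla v\ge(\frac{36}{100}-\frac{11}{100})|z|=|z|/4\) on \(\{t<3\}\). For small \(\delta\) this implies \(z\cdot\nabla u\ge|z|/5\) on \(\{t\le2\}\), and so
\begin{equation}\label{eq:nondeg}
|u(x+z)-u(x)|\ge|z|/5\qquad\text{whenever }t(x)\le3/2,\ z\in Z_\delta.
\end{equation}

Now let \(0\le\kappa\in L^1(\Rn)\) and \(\psi=\sqrt\kappa\). We apply Proposition~\ref{prop:hardy} to the translates \(\psi(\cdot+y)\), \(|y|<1\), and integrate against \(\Phi^0(y)\). By the first condition on \(\beta\),
\[
\int(\Phi^0*V)\psi^2\le3\beta C_1\int_{\{t\le3/2\}}|\psi(x+z)-\psi(x)|^2\dd x,\qquad\forall z\in Z_\delta.
\]
We average this over \(Z_\delta\) with the weight \(\mu^{-1}|z|^2\Wd^2(z)\). Then~\eqref{eq:nondeg} and the second condition on \(\beta\) yield
\[
\int(\Phi^0*V)\psi^2\le\frac12\iint|\psi(x)-\psi(x')|^2|\grad u(x,x')|^2\dd x'\dd x.
\]
Together with~\eqref{eq:means} and~\eqref{eq:slopeV}, this gives
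\[
\iint\knl|\grad u|^2\le\int\kappa(\Sd u)^2-\frac12\iint|\psi(x)-\psi(x')|^2|\grad u|^2\le(1+\delta)\int\kappa.
\]

Since \(|u-v|\le2n^2\delta\), the Lipschitz function \(\tilde u=(1+\delta)^{-1}(u-2n^2\delta)_+\) vanishes outside \(\O\). By Proposition~\ref{prop:H} it belongs to \(\Ka\). On \(F\) we have \(v=t+\beta\delta\log(1/(M\sqrt\delta))\), and hence \(\tilde u\ge t+\frac\beta2\delta|\log\delta|-C\delta\). From~\eqref{eq:duality} and~\eqref{eq:plocF} we conclude that
\[
p^*_{\delta,a}\ge\ell(\tilde u)\ge\ploc+|F|\Big(\frac\beta2\delta|\log\delta|-C\delta\Big).\qedhere
\]
\end{proof}

Thus the gap between~\eqref{eq:asym} and~\eqref{eq:nosym} always closes, at a speed which depends on the boundary. The exterior ball condition is sufficient for the linear rate. We do not claim that it is necessary.

\end{document}
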